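\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Complexes on conformally Fedosov manifolds]
{Elliptic complexes on conformally Fedosov manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
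\begin{abstract}
Eastwood and Slov\'ak construct BGG complexes on conformally Fedosov manifolds
whose invariant curvature vanishes. We remove this hypothesis by enlarging the
bundles. We also classify all elliptic complexes of irreducible bundles with
invariant symbols and find that some enlargement is unavoidable.
\end{abstract}
\maketitle

\section{Introduction}
On any smooth manifold, the de~Rham complex may be coupled to a flat
connection. On a flat projective or conformal manifold the tractor connections
are flat and, after algebraic cancellations, one obtains the {\em
Bernstein--Gelfand--Gelfand (BGG) complexes\/}. In the presence of curvature
the operators survive~\cite{CD,CSS} but generally cease to form a complex.

On a conformally symplectic manifold of dimension $2n\geq4$, the r\^ole of the
de~Rham complex is played by the {\em Rumin--Seshadri complex\/}
(see~\cite{ES,TY}). Eastwood and Slov\'ak~\cite{ES} showed that a {\em
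conformally Fedosov\/} structure supplies a tractor connection, whose curvature
is controlled by a tensor $V_{abcd}$ and an endomorphism~$\Theta$. They
proved~\cite[Theorem~5]{ES} that if $V_{abcd}=0$, then each irreducible
representation $\E$ of ${\mathrm{Sp}}(2n+2,\R)$ yields a differential complex
\begin{equation}\label{BGG}
0\to H^0\xrightarrow{\,D_0\,}H^1\xrightarrow{\,D_1\,}\cdots
\xrightarrow{\,D_{2n}\,}H^{2n+1}\to0\end{equation}
of irreducible bundles, whose only local cohomology is $\ker\Theta$ at $H^0$
and $\coker\Theta$ at~$H^1$. These complexes are elliptic~\cite{ES2}.
\v{C}ap and Sala\v{c}~\cite{CSa} and Gregorovi\v{c}~\cite{G} have since
constructed such sequences on all conformally Fedosov manifolds, but they too
restrict the curvature in order to obtain complexes.

In this article we determine what can be done without the hypothesis
$V_{abcd}=0$, and what other complexes of this kind there are.
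\begin{itemize}
\item On {\em every\/} connected conformally Fedosov manifold, $\E$ yields a
canonical elliptic complex with local cohomology $H^\bullet(\kk,\E)$, where
$\kk$ is the tractor holonomy algebra. When $V_{abcd}=0$ it is~(\ref{BGG}).
Otherwise its bundles are larger (Theorem~\ref{curved}).
\item On the original bundles, and for non-trivial~$\E$, no curvature
corrections can make even one composition $D_{k+1}D_k$ vanish unless
$V_{abcd}=0$ (Theorem~\ref{sharp}).
\item {\em Every\/} elliptic complex of irreducible bundles with invariant
symbols, whatever its length and lower order terms, is spliced together from
complexes with the bundles and symbols of~(\ref{BGG}). These correspond
bijectively to gauge classes of certain symplectically flat connections
(Theorems~\ref{splice} and~\ref{connections}). On a conformally Fedosov
manifold this leads to a complete list (Theorem~\ref{list}).
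\item If $\E$ is a fundamental representation, any complex with the symbols of
(\ref{BGG}) comes from a unique conformally Fedosov structure with
$V_{abcd}=0$, twisted by a connection on a line bundle. For every other
non-trivial $\E$ there are further complexes (Theorem~\ref{rigid}).
\end{itemize}

\subsection{Notation and terminology}
We follow the index conventions of~\cite{ES}. Throughout, $(M,[J])$ is a
connected conformally symplectic manifold of dimension $2n\geq4$. Its structure
group is $G_0=\R_+\times{\mathrm{Sp}}(2n,\R)$. The density bundles
$\Lambda^0[w]$ carry flat connections, for which $J$ is a closed section
of~$\Lambda^2[2]$. An {\em irreducible bundle\/} is one induced by an
irreducible finite-dimensional representation of $G_0$ on which $\R_+$ acts by
real scalars. We often use the same letter for a representation and the bundle
it induces.

A {\em pure complex\/} is a finite complex of differential operators of
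positive order between irreducible bundles such that the principal symbols are
induced by non-zero $G_0$-homomorphisms and form an exact sequence at each
covector $\xi\not=0$. Nothing is assumed about lower order terms. If one pure
complex ends with $F'\to F\to0$ and another starts with $0\to F\to F''$, then
joining them by the composition $F'\to F''$ gives a pure complex, called their
{\em splice\/}. We also use this word for one or more complexes joined in this
way.

\section{Conformally Fedosov manifolds}
Here we collect what we need from~\cite{ES}. A conformally Fedosov structure on
$(M,[J])$ amounts to a torsion-free connection $\nabla_a$ for which
$J\in\Gamma(\Lambda^2[2])$ is parallel. This is the connection of any local
Fedosov gauge~\cite[\S5]{ES}. Such connections exist and form an affine space
over the symmetric $3$-tensors (of weight~$2$), regarded as $1$-forms with
values in~$\spl(2n,\R)$. The curvature is
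$$R_{abcd}=V_{abcd}+J_{ac}\Phi_{bd}-J_{bc}\Phi_{ad}+J_{ad}\Phi_{bc}
-J_{bd}\Phi_{ac}+2J_{ab}\Phi_{cd},$$
where $\Phi_{ab}$ is symmetric and $V_{abcd}$ lies in the irreducible bundle
defined by $V_{abcd}=V_{[ab](cd)}$, $V_{[abc]d}=0$, and $J^{ab}V_{abcd}=0$.
At any point,
\begin{equation}\label{test}
V_{abcd}=0\iff V_{abcd}X^aY^bX^cX^d=0\mbox{ whenever }J_{ab}X^aY^b=0.
\end{equation}
Indeed, the condition on the right defines a subrepresentation, which omits
$\xi_{[a}\eta_{b]}\xi_c\xi_d$ when $\xi$ and $\eta$ span an isotropic plane.

An operator of order $m$ with $G_0$-invariant symbol $\sigma$ will be called
{\em adapted\/} to the conformally Fedosov structure if it has the form
$$\sigma^{a_1\cdots a_m}\nabla_{a_1}\cdots\nabla_{a_m}
+\mbox{terms of order at most }m-2.$$
The terms of order at most $m-2$ are arbitrary. In particular, this allows for
all curvature corrections, since a curvature takes the place of two
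derivatives. Compositions and formal adjoints of operators of this form are
again of this form.

The tractor bundle $\T=\Lambda^0[1]\oplus\Lambda^1[1]\oplus\Lambda^0[-1]$
carries a non-degenerate skew form, preserved by the tractor connection
$$\nabla^{\T}_a\left[\begin{array}c\phi\\ \mu_b\\ \rho\end{array}\right]=
\left[\begin{array}c\nabla_a\phi-\mu_a\\
\nabla_a\mu_b-J_{ab}\rho+\Phi_{ab}\phi\\
\nabla_a\rho+\Phi_{ab}\mu^b-\frac1{2n+1}(\nabla^b\Phi_{ab})\phi
\end{array}\right].$$
We give the three summands {\em degrees\/} $-1,0,1$. As a model for the fibre
take $\R^{2n+2}$ with symplectic basis $e_0,\dots,e_n,f_0,\dots,f_n$, where
$e_0$ has degree~$-1$, $f_0$ has degree~$1$, and the other vectors have
degree~$0$. Then
$$\g=\spl(2n+2,\R)=\textstyle\bigodot^2\R^{2n+2}
=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,$$
where $uv$ acts by $x\mapsto\langle u,x\rangle v+\langle v,x\rangle u$, and
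$\h=\g_{-2}\oplus\g_{-1}$ is a Heisenberg algebra. The part $\partial_a$ of
$\nabla_a^{\T}$ that lowers degree identifies $TM$ with $\g_{-1}$, and
$[\partial_a,\partial_b]=2J_{ab}\theta$, where $\theta$ spans
$\g_{-2}=\R e_0^2$. Write $V_{ab}$ for $V_{ab}{}^c{}_d$ regarded as a $2$-form
with values in $\spl(2n,\R)\subset\g_0$. By~\cite[Theorem~2]{ES},
\begin{equation}\label{tractor}\begin{array}{rcl}
\nabla_a^{\T}&=&\partial_a+\nabla_a+(\mbox{degree}\geq1),\\[2pt]
\nabla_a^{\T}\nabla_b^{\T}-\nabla_b^{\T}\nabla_a^{\T}
&=&2J_{ab}\Theta+W_{ab},\qquad J^{ab}W_{ab}=0,\\[2pt]
\Theta&=&\theta+(\mbox{degree}\geq0),\\[2pt]
W_{ab}&=&V_{ab}+(\mbox{degree}\geq1).\end{array}\end{equation}
Moreover, $W_{ab}$ vanishes if $V_{abcd}$ does~\cite[Corollary~2]{ES}.

A connection on a vector bundle is {\em symplectically flat\/} if its curvature
has the form $2J_{ab}\Theta$. The Bianchi identity then shows that $\Theta$ is
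parallel.

\section{Bernstein--Gelfand--Gelfand sequences}\label{sequences}
We label the irreducible representation $\F$ of $\spl(2r,\R)$ with highest
weight $(\mu_1,\dots,\mu_r)$ by the set
$L=\{\mu_1+r,\mu_2+r-1,\dots,\mu_r+1\}$. The stabiliser of a line
$\R v\subset\R^{2r}$ is $(\R Z\oplus\spl(2r-2,\R))\ltimes{\mathfrak u}$, where
$Zv=v$ and ${\mathfrak u}$ is a Heisenberg algebra. List the elements of
$L\cup-L$ as $x_0>\cdots>x_{2r-1}$. Kostant's theorem~\cite{K} says that
\begin{equation}\label{Kostant}\begin{array}l
H^p({\mathfrak u},\F)\mbox{ is irreducible under $\spl(2r-2,\R)$, with label }
L\setminus\{|x_p|\},\\ \mbox{and $Z$ acts on it by }x_p-r.\end{array}
\end{equation}

Now let $\E$ be the irreducible representation of $\g$ with highest weight
$\lambda=(\lambda_0\geq\cdots\geq\lambda_n\geq0)$ and set
$$\ell_i=\lambda_i+n+1-i\quad\mbox{and}\quad\ell_{2n+1-i}=-\ell_i
\quad\mbox{for }0\leq i\leq n.$$
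Let $C^k=\Lambda^k\h^*\otimes\E$, with Chevalley--Eilenberg differential
$\partial$ and cohomology~$H^k$. Taking $v=e_0$ in (\ref{Kostant}) shows that
\begin{equation}\label{Hk}
H^k\mbox{ has label }\{\ell_0,\dots,\ell_n\}\setminus\{|\ell_k|\}
\mbox{ and degree }n+1-\ell_k.\end{equation}
In particular, its degree is $k-\lambda_k$ for $k\leq n$. Put
$m_k=\ell_k-\ell_{k+1}$. We write $E$ for the graded bundle induced by~$\E$. It
may be tensored with any of the flat bundles $\Lambda^0[w]$ without affecting
what follows, and we allow this without further comment.

\subsection{Cancellation}
Fix Kostant's $G_0$-invariant splitting $C^k=B^k\oplus H^k\oplus A^k$, in which
$B=\im\partial$ and $B\oplus H=\ker\partial$. Let $\pi$ be the projection
onto~$H$. Let $h$ be the inverse of $\partial:A\to B$, extended by zero
on~$H\oplus A$. Suppose that $\bd=\partial+N:C^k\to C^{k+1}$ are differential
operators such that $N$ strictly raises degree. Then $hN$ and $Nh$ are
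nilpotent, so we may define differential operators
$$I=(1+hN)^{-1}|_H\qquad P=\pi(1+Nh)^{-1}\qquad D=P\,\bd\,I.$$
The following is the usual BGG machinery, in the form given to it by Calderbank
and Diemer~\cite{CD}.

\begin{lemma}\label{cancel}
If\/ $\bd$ and $\bd'$ are as above, then
\begin{equation}\label{formulae}
D^2=P\,\bd^2I\quad\mbox{and}\quad D'-D=P(\bd'-\bd)I'.\end{equation}
If\/ $\bd^2=0$, then $I$ and $P$ are mutually inverse homotopy equivalences
between $(H^\bullet,D)$ and $(C^\bullet,\bd)$.
\end{lemma}
\begin{proof}
For $a\in\Gamma(A)$ we have $\bd a=(1+Nh)\partial a$. Hence
$\Gamma(C)=\bd\Gamma(A)\oplus\Gamma(H)\oplus\Gamma(A)$ and $P$ is the
projection onto the middle summand. For $x\in\Gamma(H)$ we have
$Ix-x\in\Gamma(A)$, so $h\bd Ix=Ix-x+hNIx=0$. Therefore
\begin{equation}\label{dI}
\bd Ix=IDx+a\quad\mbox{for some }a\in\Gamma(A).\end{equation}
Applying $P\bd$ gives the first formula. The second holds because $P\bd I'=D$
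and, by (\ref{dI}) for~$\bd'$, also $P\bd'I'=D'$. If $\bd^2=0$, then applying
$h\bd$ to (\ref{dI}) gives $(1+hN)a=0$, so $a=0$. Thus $\Gamma(C)$ is the
direct sum of the subcomplex $I\Gamma(H)$ and the contractible subcomplex
$\Gamma(A)\oplus\bd\Gamma(A)$.
\end{proof}

\subsection{Symbols}
Let $\cS$ be the ring of polynomials in a covector $\xi\in\g_{-1}^*$, graded so
that linear polynomials have degree~$-1$. On $\cS\otimes C^\bullet$ we have the
differential $\delta=\partial+\xi\wedge\,$, which preserves degree. The proof
of Lemma~\ref{cancel} applies to $\delta$ and yields $\cS$-linear homotopy
equivalences $I_0$ and $P_0$ with a complex $(\cS\otimes H^\bullet,\sigma)$.
Here $\sigma_k(\xi):H^k\to H^{k+1}$ is $G_0$-invariant and homogeneous of
order~$m_k$ in~$\xi$. We call the $\sigma_k$ the {\em BGG symbols\/} of
weight~$\lambda$.

\begin{lemma}\label{exact}
The BGG symbols are non-zero and have these properties.
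\begin{itemize}
\item[(a)] For each $\xi\not=0$, the complex $(H^\bullet,\sigma(\xi))$ is
exact.
\item[(b)] The complex $\cS\otimes H^\bullet$ is exact at $\cS\otimes H^k$ for
$k\leq2n-1$.
\item[(c)] If\/ $2\leq k\leq2n$, then any polynomial matrix $r$ with
$r\sigma_{k-1}=0$ has the form $u\sigma_k$ for a polynomial matrix~$u$.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to prove the corresponding exactness statements for~$\delta$. If
$X\in\g_{-1}$ and $\xi(X)=1$, then
$\delta(\xi)\iota_X+\iota_X\delta(\xi)=1+{\mathcal L}_X$, where the action
${\mathcal L}_X$ of $X$ on $C^\bullet$ is nilpotent. This gives~(a). The
differentials $\partial$ and $\xi\wedge$ make $\cS\otimes C^\bullet$ a double
complex, finite-dimensional in each degree. For $\xi\wedge$ it is a sum of
Koszul complexes in $2n$ variables, occupying positions $0,\dots,2n$ or
$1,\dots,2n+1$. These have cohomology only in positions $2n$ and $2n+1$ and
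their duals only in positions $0$ and~$1$. This gives (b) and~(c). Finally,
$\sigma_{2n}\not=0$ by~(a), and $\sigma_k\not=0$ for $k<2n$ by~(b), since the
image of $\sigma_{k-1}$ contains no non-zero constants.
\end{proof}

Say that a differential operator between graded bundles has {\em depth\/}
$\geq s$ if, for each~$j$, its component raising degree by $j$ has order at
most~$j-s$. Its {\em symbol in depth\/} $s$ is the sum of the symbols of order
exactly $j-s$ of these components. Under composition, depths add and symbols
multiply. An operator of sufficiently large depth is zero. For an operator
$H^k\to H^{k+1}$, depth $\geq s$ simply means order at most~$m_k-s$.

\subsection{Admissible connections}
A connection $\nabla^E$ on $E$ is {\em admissible\/} if
$\nabla^E_a-\partial_a$ does not lower degree. An {\em admissible pair\/} is
such a connection together with $\Theta\in\Gamma(\End E[-2])$ of the form
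$\theta+(\mbox{degree}\geq-1)$. Write
$$C^k=(\Lambda^k\otimes E)\oplus(\tau\wedge\Lambda^{k-1}\otimes E[-2]),$$
where $\tau$ is dual to $\theta$, has degree~$2$, and formally satisfies
$d\tau=-J$. An admissible pair defines $\bd=\nabla^E+\tau\Theta$ on
$C^\bullet$ by the Leibniz rule. Its square is exterior multiplication by
\begin{equation}\label{Omega}
\Omega=(\nabla^E)^2-J\Theta-\tau\wedge\nabla^E\Theta.\end{equation}
This is a section of $\cB^2$, where $\cB^r=\Lambda^r\h^*\otimes\End\E$. The
operator $\bd$ has depth $\geq0$ and symbol~$\delta$. Consequently $I,P,D$ have
depth $\geq0$ and symbols $I_0,P_0,\sigma$. Also $\Omega$ has degree $\geq1$
and, since $\bd$ commutes with~$\bd^2$, the part of $\Omega$ of lowest degree
is $\partial$-closed.

The admissible pairs with $\Omega=0$ are exactly the symplectically flat
admissible connections, each with its own~$\Theta$. In this case
$(C^\bullet,\bd)$ is the complex of~\cite[Lemma~9]{ES}, whose local cohomology
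is $\ker\Theta$ in position~$0$, is $\coker\Theta$ in position~$1$, and
vanishes elsewhere. So $D$ is a pure complex with the same local cohomology.

On a conformally Fedosov manifold, (\ref{tractor}) induces an admissible pair
on~$E$, the {\em tractor pair\/}. For this pair $\bd=\partial+\nabla$ modulo
depth~$2$. Since $h$ and $\pi$ are parallel for~$\nabla$, the operators $D_k$
are adapted. Furthermore, $\nabla^E_a\Theta$ has degree $\geq-1$
by~(\ref{tractor}), so
\begin{equation}\label{leading}
\Omega=\omega+(\mbox{degree}\geq3),\quad
\mbox{where $\omega$ has degree $2$ and }\omega_{ab}=\textstyle\frac12V_{ab}.
\end{equation}
Here $\omega_{ab}$ is the part of $\omega$ not involving~$\tau$. When
$V_{abcd}=0$ we obtain the {\em Eastwood--Slov\'ak complex\/}~(\ref{BGG}), the
two rounds of cancellation in~\cite{ES} having been merged into one. When
$\lambda=0$ we obtain the Rumin--Seshadri complex, whatever the curvature.

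\section{Complexes for arbitrary curvature}
Let $\cK\subseteq\spl(\T)$ be the smallest parallel bundle of Lie subalgebras
containing all values of the tractor curvature. By the Ambrose--Singer theorem,
its fibre $\kk\subseteq\g$ is the holonomy algebra. Being a trace of the
curvature, $\Theta$ is a section of~$\cK[-2]$. Its component in $\g_{-2}$
vanishes nowhere. Therefore
$$\cK=\Lambda^0[2]\,\Theta\oplus\cN,$$
where $\cN$ is the subbundle, of rank $\dim\kk-1$, comprising the elements
of $\cK$ with no component in~$\g_{-2}$.

\begin{thm}\label{curved}
Let $M$ be any connected conformally Fedosov manifold and $\E$ any irreducible
representation of\/~${\mathrm{Sp}}(2n+2,\R)$. There is a canonical differential
complex
$$0\to{\mathcal H}^0\to{\mathcal H}^1\to\cdots\to
{\mathcal H}^{2n+\dim\kk}\to0,\qquad
{\mathcal H}^r=\bigoplus_{p+q=r}H^p\otimes\Lambda^q\cN^*,$$
whose $r$th cohomology sheaf is locally constant with stalk $H^r(\kk,\E)$. If\/
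$\cN^*$ is given degree~$3/2$, then its differential has depth $\geq0$ and
symbol $\sigma\otimes1$. In particular, the complex is elliptic in the sense of
Douglis and Nirenberg. The bundle $\cN$ is zero if and only if\/
$V_{abcd}\equiv0$, and then this is the Eastwood--Slov\'ak complex.
\end{thm}
\begin{proof}
Regard a section $(X,k)$ of ${\mathcal A}=TM\oplus\cK$ as the operator
$\nabla^{\T}_X+k$. Since $\cK$ is parallel and contains the curvature, these
operators are closed under commutators. They also act on~$E$. The
Chevalley--Eilenberg formula therefore defines a differential $\bd$ on
$\Lambda^\bullet{\mathcal A}^*\otimes E$ with $\bd^2=0$.

Over a co\"ordinate ball, trivialise $\T$ by radial parallel transport. Then
$\cK$ becomes the constant bundle~$\kk$. The connection form is a radial
integral of the curvature and so has values in~$\kk$. Our operators are thus
exactly the sums of a directional derivative and a $\kk$-valued function. This
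identifies the complex with the tensor product of the de~Rham complex and
$\Lambda^\bullet\kk^*\otimes\E$. By the Poincar\'e lemma, its cohomology over
this or any smaller ball is $H^\bullet(\kk,\E)$.

Next, the splitting ${\mathcal A}=TM\oplus\Lambda^0[2]\,\Theta\oplus\cN$ gives
$$\Lambda^\bullet{\mathcal A}^*\otimes E=
C^\bullet\otimes\Lambda^\bullet\cN^*.$$
Assign degrees $-1$, $-2$, $-3/2$ to the three summands of ${\mathcal A}$ and
write out $\bd$ using a local $G_0$-frame and a local frame of~$\cN$. There are
three kinds of term.
\begin{itemize}
\item Derivatives of coefficients. These raise degree by $1$ and have
symbol~$\xi\wedge\,$.
\item The algebraic action of the frame of ${\mathcal A}$ on~$E$.
By~(\ref{tractor}), the contributions of $\partial_a$ and $\theta$ preserve
degree and the other contributions of $\nabla^{\T}_a$ and $\Theta$ raise it.
The elements of $\cN$ act with degree $\geq-1>-3/2$, so their contribution
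raises degree.
\item The structure functions of the frame. No element of ${\mathcal A}$ has
degree below~$-2$, so these raise degree except for the $\Theta$-component of
$[\nabla^{\T}_X,\nabla^{\T}_Y]$. As $W_{ab}$ has values in~$\cN$, this
component is $2J_{ab}X^aY^b$, which is the bracket of~$\h$.
\end{itemize}
Hence $\bd=\partial\otimes1+N$, where $N$ strictly raises degree, and $\bd$ has
depth $\geq0$ with symbol $\delta\otimes1$. Lemma~\ref{cancel} applies with
$h\otimes1$ in place of~$h$. It yields a homotopy equivalent complex on
$H^\bullet\otimes\Lambda^\bullet\cN^*$ with symbol $\sigma\otimes1$, which is
exact for $\xi\not=0$ by Lemma~\ref{exact}(a).

If $\cN=0$, then $W_{ab}=0$ and so $V_{abcd}=0$. Conversely, if $V_{abcd}=0$,
then the curvature is $2J_{ab}\Theta$ with $\Theta$ parallel. So $\Theta$ spans
$\cK$ and $\bd$ is the differential of the tractor pair.
\end{proof}

In the last case $\kk=\R\Theta$, so $H^0(\kk,\E)=\ker\Theta$ and
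$H^1(\kk,\E)=\coker\Theta$. Thus Theorem~\ref{curved}
contains~\cite[Theorem~5]{ES}. We now ask what can be achieved with irreducible
bundles alone.

\section{Pure complexes}
\begin{prop}\label{symbols}
Let $0\to\F_0\xrightarrow{\,s_0\,}\F_1\xrightarrow{\,s_1\,}\cdots\to\F_t\to0$
be the symbol sequence of a pure complex. Then $t\geq2n+1$. For a unique
weight~$\lambda$, we may identify $\F_k$ with $H^k$ for $k\leq2n$ so that
$s_k=\sigma_k$ for $k<2n$ and $s_{2n}=u\sigma_{2n}$, where $u$ is an invariant
homogeneous polynomial matrix.
\end{prop}
\begin{proof}
Let $L_i$ be the label of $\F_i$ and $d_i$ the sum of the orders of
$s_0,\dots,s_{i-1}$, so that $0=d_0<d_1<\cdots$. Fix $\xi\not=0$ and let $Z$
and ${\mathfrak u}$ be as in (\ref{Kostant}) for $r=n$ and $v=\xi$. If $Z$ is
made to act on $\F_i$ by $Z-d_i$, then the maps $s_i(\xi)$ form an exact
sequence of representations of the stabiliser of~$\R\xi$. The double complex
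$\Lambda^p{\mathfrak u}^*\otimes\F_i$ thus gives a spectral sequence with
$E_1^{i,p}=H^p({\mathfrak u},\F_i)$ converging to zero.

Each entry $(i,p)$, for $0\leq p\leq2n-1$, is irreducible. So every
differential between entries is zero or an isomorphism, and the entries cancel
in pairs. Suppose $(i,p)$ is paired with $(j,q)$, where $i<j$. Let $x$ be
element number $p$ of $L_i\cup-L_i$ and $y$ be element number $q$ of
$L_j\cup-L_j$, numbered as in~(\ref{Kostant}). Then
\begin{equation}\label{pairing}j+q=i+p+1\qquad
L_i\setminus\{|x|\}=L_j\setminus\{|y|\}\qquad y-x=d_j-d_i.\end{equation}
We refer to $i$ as the column of $(i,p)$ and note three consequences.
\begin{itemize}
\item[(i)] If $L_i=L_j$, then $y=-x=(d_j-d_i)/2$ and this number lies in~$L_i$.
\item[(ii)] Two columns share at most one pair. For suppose $x',y'$ come from a
second pair. If $x'=-x$, then $y'=-y$, contradicting $y'-x'=y-x>0$. Otherwise
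$L_i$ and $L_j$ share two different subsets of size $n-1$. Then $L_i=L_j$ and
(i) gives $x'=x$.
\item[(iii)] If $1\leq p,q\leq2n-2$, then $\max L_i=\max L_j$, since neither
maximum is removed in~(\ref{pairing}).
\end{itemize}
List $L_0\cup-L_0$ as $\ell_1>\cdots>\ell_{2n}$ and put $y_j=\max L_j$.

The partner of $(0,p)$ lies in one of the columns $1,\dots,p+1$. By (ii) and
induction on~$p$, it is $(p+1,0)$. Hence
$$L_j=(L_0\setminus\{|\ell_j|\})\cup\{y_j\}\quad\mbox{and}\quad
d_j=y_j-\ell_j\quad\mbox{for }1\leq j\leq2n.$$
Put $\ell_0=y_1$ and note that $\ell_0>\ell_1$.

For $1\leq p\leq2n-2$, the partner of $(1,p)$ lies in one of the columns
$2,\dots,p+1$, because $(p+2,0)$ is already taken. As before, it must be
$(p+1,1)$. By~(iii), we have $y_j=\ell_0$ for $1\leq j\leq2n-1$. By~(ii), the
partner of $(1,2n-1)$ is $(2n,1)$ or $(2n+1,0)$. The first is impossible,
because $\ell_2$ occurs in the label of $(1,2n-1)$ but not in that of $(2n,1)$.
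So it is $(2n+1,0)$ and $t\geq2n+1$.

The $2n-3$ entries $(2,p)$ with $2\leq p\leq2n-2$ have partners in distinct
columns $j\geq3$. Column $2n-1$ is excluded by~(i), since $L_{2n-1}=L_2$ and
$(d_{2n-1}-d_2)/2=\ell_2\notin L_2$. So some partner $(j,q)$ has $j\geq2n$,
whilst $j+q\leq2n+1$. The only such entry still free is $(2n,1)$. Now (iii)
gives $y_{2n}=\ell_0$.

Comparing with~(\ref{Hk}), we see that $\F_0,\dots,\F_{2n}$ and the orders of
the maps between them are those of the weight $\lambda$ defined by
$\ell_0>\cdots>\ell_n$. The orders determine~$\lambda$. They also determine the
density weights up to an overall shift.

For $k=0,1$, the highest weights of $H^{k+1}$ and $H^k$ differ by an extremal
weight of $\bigodot^{m_k}\R^{2n}$. This weight has multiplicity one, so
$H^{k+1}$ occurs at most once in $\bigodot^{m_k}\R^{2n}\otimes H^k$. After
rescaling the identifications, $s_0=\sigma_0$ and $s_1=\sigma_1$. If
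$2\leq k\leq2n$ and $s_{k-1}=\sigma_{k-1}$, then $s_k=u\sigma_k$ by
Lemma~\ref{exact}(c), where $u$ may be taken homogeneous and invariant by
complete reducibility. For $k<2n$ it has order zero, so it is a non-zero scalar
and may be absorbed.
\end{proof}

\begin{thm}\label{splice}
Every pure complex on a conformally symplectic manifold is a splice of
complexes with BGG symbols. If its operators are adapted to a conformally
Fedosov structure, then so are those of each piece.
\end{thm}
\begin{proof}
Call the operators $R_0,R_1,\dots$ and make the identifications of
Proposition~\ref{symbols}. Choose any $\tilde D:H^{2n}\to H^{2n+1}$ with
symbol~$\sigma_{2n}$. Then $\tilde DR_{2n-1}$ has order less than
$m_{2n}+m_{2n-1}$ and annihilates the image of~$R_{2n-2}$. By
Lemma~\ref{division} below, it equals $Q'R_{2n-1}$ with $Q'$ of order less
than~$m_{2n}$. Setting $D_{2n}=\tilde D-Q'$, we obtain a complex
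$R_0,\dots,R_{2n-1},D_{2n}$ with BGG symbols.

By the same lemma, $R_{2n}=QD_{2n}$ for some~$Q$. Since $\sigma_{2n}(\xi)$ is
surjective, composing a non-zero operator with $D_{2n}$ raises its order by
exactly~$m_{2n}$. Hence $Q$ has symbol $u$ and, if $R_{2n+1}$ is present, then
$R_{2n+1}Q=0$. By exactness, $s_{2n}(\xi)$ and $\sigma_{2n}(\xi)$ have the same
kernel. So $u(\xi)$ is injective, with the same image as~$s_{2n}(\xi)$. If $Q$
has order zero, it is an isomorphism and the original complex stops here.
Otherwise $Q,R_{2n+1},\dots$ is a shorter pure complex and we conclude by
induction.

In the adapted case, choose $\tilde D$ adapted. Then the order of
$\tilde DR_{2n-1}$ drops by at least two, so $Q'$ has order at most $m_{2n}-2$
and $D_{2n}$ is adapted. If $\tilde Q$ is adapted with symbol~$u$, then
$(Q-\tilde Q)D_{2n}$ has order at least two less than~$R_{2n}$. So $Q$ is
adapted.
\end{proof}

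\begin{lemma}\label{division}
Suppose $2\leq k\leq2n$ and that $D_{k-1}$ and $D_k$ have BGG symbols, with
$D_kD_{k-1}=0$. If $R$ has order at most $m$ and $RD_{k-1}=0$, then $R=QD_k$
for some $Q$ of order at most~$m-m_k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{exact}(c), the symbol of $R$ is $u\sigma_k$ at each point. We can
choose $u$ smoothly, by using a $G_0$-invariant right inverse of the linear map
$u\mapsto u\sigma_k$ on its image. If $Q$ has symbol~$u$, then $R-QD_k$
satisfies the hypothesis with $m-1$ in place of~$m$. Now iterate.
\end{proof}

\section{Symplectically flat connections}
It remains to find all complexes with given BGG symbols. Call two admissible
connections {\em gauge equivalent\/} if they are conjugate by an automorphism
$1+u$ of $E$ with $u$ of degree~$\geq1$.

\begin{thm}\label{connections}
On any conformally symplectic manifold and for any weight~$\lambda$, the
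construction of\/ {\rm\S\ref{sequences}} is a bijection from gauge equivalence
classes of symplectically flat admissible connections on $E$ to complexes with
the BGG symbols of weight~$\lambda$. In particular, every such complex has
local cohomology $\ker\Theta$ and $\coker\Theta$ in positions $0$ and $1$ and
is locally exact elsewhere. Two such complexes whose difference has depth
$\geq2$ are equal.
\end{thm}
\begin{proof}
For $\gamma\in\cB^\bullet$, put
$\kappa(\gamma)=P_0\circ(\gamma\wedge\,)\circ I_0\in\cS\otimes\End H^\bullet$.
Then $\kappa(\partial\gamma)=[\sigma,\kappa(\gamma)]$, the bracket being the
graded commutator. Let subscripts denote degree. We show in
Lemma~\ref{key} below that the following hold for $s\geq1$.
\begin{itemize}
\item[(A)] Suppose $\omega\in\cB^2_s$ is closed and
$\kappa(\omega)+[\sigma,b]=0$, where $b$ has degree $s$ and maps $H^\bullet$ to
$\cS\otimes H^{\bullet+1}$. Then there is $\gamma\in\cB^1_s$ with
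$\partial\gamma=-\omega$ and $\kappa(\gamma)=b$.
\item[(B)] A closed $\gamma\in\cB^1_s$ is exact if and only if
$\kappa(\gamma)=0$.
\end{itemize}
These concern $G_0$-homomorphisms, so they also hold for smooth sections.

To prove surjectivity, let $D'$ be a complex with BGG symbols. Suppose we have
an admissible pair for which $\Omega$ and $G=D'-D$ have depth $\geq s$, with
symbols $\omega$ and~$b$. For $s=1$ any admissible pair will do.
By~(\ref{formulae}),
\begin{equation}\label{obstruction}
0=(D')^2=P\Omega I+DG+GD+G^2,\quad\mbox{so}\quad\kappa(\omega)+[\sigma,b]=0.
\end{equation}
Take $\gamma$ as in (A). Then $\bd+\gamma$ also comes from an admissible pair.
This replacement adds $\partial\gamma$ to $\omega$ and, by~(\ref{formulae}),
subtracts $\kappa(\gamma)$ from~$b$. So $\Omega$ and $G$ now have depth
$\geq s+1$. After finitely many steps both vanish.

Suppose $\bd$ and $\bd'$ have square zero. If $\bd'=(1+u)\bd(1+u)^{-1}$, then
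$P'(1+u)I$ intertwines $D$ and~$D'$. It is the identity, because it has depth
$\geq0$ and symbol~$1$, and each $H^k$ lies in a single degree. Hence $D=D'$.
Conversely, suppose $D=D'$ and let $\gamma\in\Gamma(\cB^1_s)$ be the part of
$\bd'-\bd$ of lowest degree. Then $\partial\gamma=0$ because both squares
vanish, and $\kappa(\gamma)=0$ by~(\ref{formulae}). So $\gamma=\partial u$
by~(B), and $(1+u)\bd'(1+u)^{-1}-\bd$ has degree $\geq s+1$. Iterating proves
injectivity.

Finally, suppose two complexes differ in depth $s\geq2$, with symbol~$b$. Then
$[\sigma,b]=0$, so $b=\kappa(\gamma)$ with $\gamma$ closed, by~(A). Applying
(\ref{Hk}) to the summands of $\End\E$ shows that $H^1(\h,\End\E)$ lies in
degrees $\leq1$. So $\gamma$ is exact and $b=0$.
\end{proof}

\begin{lemma}\label{key} Statements\/ {\rm(A)} and\/ {\rm(B)} hold.
\end{lemma}
\begin{proof}
The map $c\mapsto P_0cI_0$ is a homotopy equivalence from
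$\cS\otimes\End C^\bullet$, with differential $[\delta,\enskip]$, to
${\mathcal E}=\cS\otimes\End H^\bullet$, with differential $[\sigma,\enskip]$.
Write $\iota$ for contraction with $\theta\in\h$. By moving contractions to the
right of exterior multiplications, we may identify
$$\cS\otimes\End C^\bullet=
(\cB\oplus\cB\iota)\otimes(\cS\otimes\Lambda^\bullet\g_{-1}).$$
Bracketing with $\xi\wedge$ annihilates $\cB\oplus\cB\iota$ and sends
$\iota_X$ to $\xi(X)$ for $X\in\g_{-1}$. It is therefore the Koszul
differential of the second factor, which resolves~$\R$. As $\theta$ is central
in~$\h$, the bracket $[\partial,\iota]$ is just $\theta\in\End\E$. So
$\cB\oplus\cB\iota$ is a subcomplex. The quotient by it is a double complex,
finite-dimensional in each degree and exact for one of its differentials. Hence
$\cB\oplus\cB\iota$ has the same cohomology as~${\mathcal E}$. Since $\iota$
lowers position by $1$ and degree by~$2$, we obtain exact sequences
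$$H^r(\cB)_{s+2}\to H^r(\cB)_s\xrightarrow{\,\kappa\,}H^r({\mathcal E})_s
\to H^{r+1}(\cB)_{s+2}.$$
By~(\ref{Hk}), $H^r(\cB)$ lies in degrees $\leq r$ for $r\leq n$, and in
particular for $r\leq2$. As $s+2\geq3$, the map $\kappa$ is bijective for $r=1$
and injective for $r=2$. Moreover ${\mathcal E}^0_s=0$, since $\End H^k$ has
degree zero and $\cS$ has degrees $\leq0$. So $H^1({\mathcal E})_s$ is just the
space of cocycles, and (B) follows. For~(A), injectivity gives $\gamma_1$ with
$\partial\gamma_1=-\omega$. Then $b-\kappa(\gamma_1)$ is a cocycle, so it
equals $\kappa(\gamma_2)$ with $\gamma_2$ closed. Take
$\gamma=\gamma_1+\gamma_2$.
\end{proof}

\begin{cor}\label{none}
Suppose $(M,J)$ is symplectic and the periods of $J$ on $\pi_2(M)$ are dense
in\/~$\R$. Then $M$ carries no complex with the BGG symbols of any weight
$\lambda\not=0$.
\end{cor}
\begin{proof}
Such a complex would give a symplectically flat admissible connection. Its
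$\Theta$ is non-zero because $\theta$ acts non-trivially on~$\E$. Pull back to
a disc and write $J=d\phi$ there. Then $\nabla^E-\phi\Theta$ is flat, so the
holonomy of $\nabla^E$ around the boundary is $\exp(-\Theta\int J)$. Taking
discs whose boundaries map to a base point, we find that $\exp(t\Theta)=1$ for
all periods~$t$. By density $\Theta=0$, a contradiction.
\end{proof}

This applies, for example, to a product of round $2$-spheres with
incommensurable areas, whilst Theorem~\ref{curved} provides a complex on this
manifold for every~$\lambda$.

\section{Curvature}
For adapted operators, the obstruction is pointwise and is seen by each
composition separately.

\begin{thm}\label{sharp}
Let $M$ be conformally Fedosov, let $\lambda\not=0$, and let $0\leq k\leq2n-1$.
Suppose $D'_k$ and $D'_{k+1}$ are any adapted operators with symbols $\sigma_k$
and~$\sigma_{k+1}$. Then $D'_{k+1}D'_k$ has order exactly $m_k+m_{k+1}-2$ at
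each point where $V_{abcd}\not=0$. In particular, $D'_{k+1}D'_k=0$ forces
$V_{abcd}\equiv0$.
\end{thm}
\begin{proof}
By Proposition~\ref{symbols}, the transposes of $\sigma_{2n}$ and
$\sigma_{2n-1}$ may be identified with $\sigma_0$ and~$\sigma_1$. The weight is
again~$\lambda$ because $m_{2n-j}=m_j$. Formal adjoints therefore reduce the
case $k=2n-1$ to the case $k=0$, and we may assume $k\leq2n-2$.

Let $D$ come from the tractor pair. Then $D'-D$ has depth $\geq2$.
By (\ref{formulae}) and~(\ref{leading}), so has $D'_{k+1}D'_k$. Suppose its
symbol in depth $2$ vanishes at some point. We work at this point and must show
that $V_{abcd}=0$. Let $c_j:H^j\to\cS\otimes H^{j+2}$ be the components of
$\kappa(\omega)$, with $\omega$ as in~(\ref{leading}). They commute
with~$\sigma$, and our assumption says that
\begin{equation}\label{null}c_k=\sigma_{k+1}a+b\sigma_k\end{equation}
for some polynomial matrices $a$ and~$b$. If $k\geq1$, then
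$$\sigma_{k+1}(c_{k-1}-a\sigma_{k-1})=(c_k-\sigma_{k+1}a)\sigma_{k-1}=0.$$
By Lemma~\ref{exact}(b), an equation of the form (\ref{null}) then holds
for~$k-1$. So we may assume $k=0$. Since $\omega\wedge$ is homotopic to
$I_0\kappa(\omega)P_0$, there are new polynomial matrices $a$ and $b$ such that
\begin{equation}\label{nullC}
\omega=\delta a+b\delta:\E\to\cS\otimes C^2.\end{equation}

The endomorphisms $\partial_1,\dots,\partial_{2n}$ preserve
$\ker\theta\subseteq\E$ and commute there. So for any polynomial
$f=\sum_\alpha\xi^\alpha f_\alpha$ with coefficients in $\Hom(\E,C^r)$ we may
define
$$\textstyle\hat f=\sum_\alpha f_\alpha\circ
(-\partial_1)^{\alpha_1}\cdots(-\partial_{2n})^{\alpha_{2n}}:
\ker\theta\to C^r.$$
On $\E$, the components of $\delta$ are $\xi_a+\partial_a$ and~$\theta$. Hence
$\widehat{b\delta}=0$. Now let $X,Y\in\g_{-1}$ be independent with
$J(X,Y)=0$, so that $[X,Y]=0$. Making our substitution in (\ref{nullC}) and
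evaluating on $X,Y$ gives, up to a non-zero constant factor,
\begin{equation}\label{commutators}
V(X,Y)=X\hat a(Y)-\hat a(Y)X-Y\hat a(X)+\hat a(X)Y
\quad\mbox{on }\ker\theta.\end{equation}
Choose a frame in which $X=e_0e_1$ and $Y=e_0e_2$. Lemma~\ref{trace} below
provides $\psi:\E\to\ker\theta$ commuting with $X$ and~$Y$. Composing
(\ref{commutators}) with $\psi$ and taking the trace gives
$$0=\tr(V(X,Y)\psi)=\langle e_1,V(X,Y)e_1\rangle.$$
Thus $V_{abcd}X^aY^bX^cX^d=0$, and (\ref{test}) finishes the proof.
\end{proof}

\begin{lemma}\label{trace}
If $\lambda\not=0$, there is $\psi\in\End\E$ commuting with $e_0e_1$ and
$e_0e_2$ such that $\theta\psi=0$ and
$\tr(K\psi)=\langle e_1,Ke_1\rangle$ for all $K\in\g$.
\end{lemma}
\begin{proof}
The isotropic subspaces $U=\operatorname{span}\{e_0,f_1,f_2\}$ and
$U^*=\operatorname{span}\{f_0,e_1,e_2\}$ are dual and define a subalgebra
$$\textstyle\spl(6,\R)=\bigodot^2U\oplus{\mathfrak{gl}}(U)\oplus\bigodot^2U^*
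\subseteq\g.$$
Here $\theta\in\bigodot^2U$, whilst $e_0e_1$ and $e_0e_2$ lie in
${\mathfrak{gl}}(U)$ and commute with $e_1^2\in\bigodot^2U^*$. Choose a
non-trivial irreducible $\spl(6,\R)$-submodule $\F\subseteq\E$, with highest
weight $(\nu_0,\nu_1,\nu_2)$. The subspace $\F'\subset\F$ annihilated by
$\bigodot^2U$ is the irreducible ${\mathfrak{gl}}(U)$-module with this highest
weight. Put $\F''=(\bigodot^2U^*)\F'$.

By the standard presentation of an irreducible module~\cite[\S21.4]{H}, $\F$ is
the quotient of the induced module
$\bigodot^\bullet(\bigodot^2U^*)\otimes\F'$ by the submodule generated by the
singular vector $y^{\nu_2+1}\otimes v$, where $y$ and $v$ are highest weight
vectors of $\bigodot^2U^*$ and~$\F'$. So $\F''\cong\bigodot^2U^*\otimes\F'$ if
$\nu_2>0$, and only the Cartan product is missing if $\nu_2=0$. The action of
$\bigodot^2U$ defines an injective ${\mathfrak{gl}}(U)$-homomorphism
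$$\textstyle j:\F''\to\Hom(\bigodot^2U,\F')=\bigodot^2U^*\otimes\F'.$$
Define an endomorphism $T$ of the right hand side as follows. If $\nu_2>0$, put
$T=1$. If $\nu_2=0$, take bases $t_i$ and $t^i$ of ${\mathfrak{sl}}(U)$, dual
for the trace form. Then $\sum t_i\otimes t^i$ acts on the Cartan product by
the inner product $c$ of two non-zero dominant weights of~${\mathfrak{sl}}(U)$.
So $c>0$ and we put $T=1-c^{-1}\sum t_i\otimes t^i$. In both cases
$\im T\subseteq\im j$. Now set
$$\psi x=j^{-1}T(e_1^2\otimes x)\quad\mbox{for }x\in\F'$$
and extend $\psi$ by zero on a ${\mathfrak{gl}}(U)$-invariant complement to
$\F'$ in~$\E$.

By equivariance, $\psi$ commutes with $e_0e_1$ and~$e_0e_2$. For
$K\in\bigodot^2U$, the vector $K\psi x$ is the contraction of $K$ with
$T(e_1^2\otimes x)\in e_1U^*\otimes\F'$. As $\langle e_0,e_1\rangle=0$, it
vanishes for $K=\theta$. As each $t^i$ is trace-free on~$\F'$, the trace of
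$K\psi$ is $\dim\F'$ times the contraction of $K$ with~$e_1^2$. Finally, the
identity element of ${\mathfrak{gl}}(U)$ acts on $\psi$ by~$-2$, so $\psi$ is
trace-orthogonal to all of its eigenspaces in $\g$ except~$\bigodot^2U$.
Therefore $\tr(K\psi)$, for $K\in\g$, is a fixed non-zero multiple of the
coefficient of $f_1^2$ in~$K$. So is $\langle e_1,Ke_1\rangle$, and it remains
only to rescale~$\psi$.
\end{proof}

\begin{thm}\label{list}
Let $M$ be a connected conformally Fedosov manifold. If\/ $V_{abcd}\equiv0$,
then the pure complexes with adapted operators are exactly the splices of
Eastwood--Slov\'ak complexes. Otherwise, they are exactly the splices of
Rumin--Seshadri complexes. In both cases the pieces may be twisted by density
bundles.
\end{thm}
\begin{proof}
By Theorem~\ref{splice}, we need only consider adapted complexes with BGG
symbols. By Theorem~\ref{sharp}, either $\lambda=0$ or $V_{abcd}\equiv0$. In
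each case the tractor pair yields an adapted complex. Any other differs from it
in depth $\geq2$, and so equals it by Theorem~\ref{connections}.
\end{proof}

\section{Rigidity}
Now suppose only $(M,[J])$ is given. Choose a conformally Fedosov structure
with $V_{abcd}=0$, if there is one, and a $1$-form $\beta$ such that $d\beta$
is pointwise a multiple of~$J$. Adding $\beta$ to the tractor connection on $E$
gives a symplectically flat admissible connection. We call the resulting
complex {\em standard\/}. Recall that $\lambda$ is a fundamental weight if and
only if $\lambda_0=1$.

\begin{thm}\label{rigid}
If $\lambda$ is fundamental, then every complex on $(M,[J])$ with the BGG
symbols of weight $\lambda$ is standard, for a unique conformally Fedosov
structure and a unique~$\beta$. For any other $\lambda\not=0$, the flat
symplectic torus carries an infinite-dimensional family of complexes with these
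symbols that are not standard.
\end{thm}
\begin{proof}
By~(\ref{Hk}), an irreducible representation of $\g$ has first $\h$-cohomology
in degree $1$ if and only if it is a symmetric power of~$\R^{2n+2}$. If
$\lambda_0=1$, only powers up to the second can occur in~$\End\E$. The first
power is excluded by the action of $-1\in{\mathrm{Sp}}(2n+2,\R)$. The trivial
representation occurs once. So does~$\g$, whose multiplicity in $\End\E$ is the
number of non-zero Dynkin labels of~$\lambda$~\cite{PRV}. Therefore
$$\textstyle H^1(\cB)_1=H^1(\h,\R)\oplus H^1(\h,\g)
=\Lambda^1\oplus\bigodot^3\Lambda^1[2].$$
Each class has a unique representative $\beta+\Gamma$, where $\beta$ is a
scalar $1$-form and $\Gamma\in\Lambda^1\otimes\spl(2n,\R)$ is totally
symmetric. Indeed, these cochains are closed, and $\bigodot^3\R^{2n}$ does not
occur in~$\g$, so they are exact only when zero.

Let $D'$ be a complex with BGG symbols and let $D$ come from the tractor pair
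of any conformally Fedosov structure~$\nabla$. By (\ref{leading})
and~(\ref{obstruction}), the symbol $b$ of $D'-D$ in depth $1$ satisfies
$[\sigma,b]=0$. By Lemma~\ref{key}, it is $\kappa(\beta+\Gamma)$ for unique
$\beta$ and~$\Gamma$. Replace $\nabla$ by $\nabla+\Gamma$ and add $\beta$ to
the new tractor connection. This changes $\bd$ by $\beta+\Gamma$ modulo
depth~$2$. By~(\ref{formulae}), $D'-D$ now has depth $\geq2$, and no other
choice achieves this.

The new $\Omega$ has degree $\geq2$ and leading part $\omega+d\beta$. By
(\ref{obstruction}) and~(A), this leading part is $\partial$-exact. For
$X=e_0e_1$ and $Y=e_0e_2$, in any frame, its value on $X,Y$ therefore lies in
$[X,\End\E]+[Y,\End\E]$. So it is trace-orthogonal to the identity and to
$e_1^2$, both of which commute with $X$ and~$Y$. The first condition says that
$d\beta$ vanishes on isotropic planes, so it is a multiple of~$J$. The second
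says that $V_{abcd}X^aY^bX^cX^d=0$, so $V_{abcd}=0$ by~(\ref{test}). Our
connection is thus symplectically flat. Correcting $\Theta$ by the trace of
$d\beta$ changes $\bd$ only in depth~$2$, so the corresponding standard complex
equals $D'$ by Theorem~\ref{connections}.

Now suppose $\lambda_0\geq2$. Let $x$ be a periodic linear co\"ordinate on the
flat torus and choose a constant frame in which
$dx(e_0v)=\langle e_1,v\rangle$. Let $K$ and $K'$ be the endomorphisms of $\E$
given by $e_1^2$ and~$f_1^2$. They are opposite root vectors for a copy of
${\mathfrak{sl}}(2,\R)$ whose highest weight on $\E$ is~$\lambda_0$. Hence
$\tr(K^2K'^2)\not=0$, and $K^2$ generates a copy of $\bigodot^4\R^{2n+2}$
in~$\End\E$. Put $\gamma=dx\otimes K^2\in\cB^1_1$. It is closed because $K$
commutes with $\theta$ and with $\ker dx\subset\g_{-1}$. It is not exact. For
if $\gamma=\partial u$, then $K^2=[e_0f_1,u]$, which would give
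$\tr(K^2K'^2)=0$ because $K'$ commutes with~$e_0f_1$.

Let $\bd$ come from the tractor pair of the flat connection. For any periodic
function $f(x)$ we have $d(f\,dx)=0$ and $\gamma\wedge\gamma=0$, so
$(\bd+f\gamma)^2=0$. The resulting complex differs from that of $\bd$ by
$f\kappa(\gamma)$ in depth~$1$. By~(B), different functions give different
complexes. If one of them is standard, then $f\gamma-\beta-\Gamma$ is exact for
some $\beta$ and $\Gamma$ as above. Projecting $\End\E$ onto
$\bigodot^4\R^{2n+2}$ shows that $f=0$.
\end{proof}

\paragraph{\bf Remarks}
The first step in the proof of Theorem~\ref{curved} is the standard complex of
a transitive Lie algebroid, whose local cohomology is well known~\cite{M}. What
is particular to conformally Fedosov geometry is that the holonomy algebra
always projects onto~$\g_{-2}$, and this is what permits the cancellations.
Notice that the holonomy algebra, and hence the complex, may shrink on passing
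to an open subset of~$M$. In the extreme case $\kk=\g$, the complex is locally
exact in all positions for $\lambda\not=0$.

Theorem~\ref{sharp} should be contrasted with the results of \v{C}ap and
Sou\v{c}ek~\cite{CSo}, who find subcomplexes of the BGG sequences for several
curved parabolic geometries.

The word `pure' is borrowed from commutative algebra. For the general linear
group, the analogues of the BGG symbols are the pure resolutions of Olver and
of Eisenbud, Fl{\o}ystad, and Weyman~\cite{EFW}. They are discussed by Sam and
Weyman~\cite{SW}, who also construct resolutions for the symplectic group, but
these are not pure.

The principle that finite type systems with a given symbol correspond to flat
connections on filtered bundles, with rigidity governed by first Lie algebra
cohomology in positive degree, goes back to Se-ashi. It is developed in general
by Doubrov, Machida, and Morimoto~\cite{DMM}; see also Landsberg and
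Robles~\cite{LR}. Theorems~\ref{connections} and~\ref{rigid} follow this
principle. They concern a whole complex, however, and a connection that need
not be flat, and it is Lemma~\ref{key} that bridges the difference.

Finally, for $\lambda_0\geq2$, Theorem~\ref{connections} classifies the
complexes in terms of connections, but we have not listed these connections
explicitly. In particular, we do not know whether they can exist on a
conformally symplectic manifold that admits no conformally Fedosov structure
with $V_{abcd}=0$.

\end{document}
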